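\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,parskip,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the cocycle criterion\\ for complementary recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crann and Kang characterized complementary recovery in a holographic code by the intertwining of bulk and boundary Connes cocycles, and by the equality of bulk and boundary relative entropies. We give a short proof of this theorem that treats faithful and non-faithful states together. It rests on the spectral theorem and uses no conditional expectations, sufficiency theory, KMS condition, analytic continuation or monotonicity of relative entropy. In general the entropy condition must be read with a varying reference state: if the reference is fixed, two qubits give a counterexample. We show that a fixed reference suffices exactly when it is not a trace on any non-abelian central summand of the bulk algebra. This is always the case in type $\mathrm{III}$.
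\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

In the AdS/CFT correspondence, bulk observables are represented on boundary regions much as logical operators are represented in a quantum error-correcting code \cite{ADH}. Dong, Harlow and Wall \cite{DHW} derived this reconstruction from the equality of bulk and boundary relative entropies \cite{JLMS}. For finite-dimensional codes, Harlow \cite{Harlow} showed that the equality is equivalent to \emph{complementary recovery}: a bulk algebra can be recovered from a boundary region, and its commutant from the complementary region.

Kang and Kolchmeyer \cite{KK} extended this equivalence to general von Neumann algebras, and Faulkner \cite{Faulkner} recast it in terms of conditional expectations. Crann and Kang \cite{CK} then added a dynamical condition, namely that the encoding intertwines Connes cocycles. The purpose of this paper is to give a simpler proof of their theorem.

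By a \emph{standard code} we mean the following data: von Neumann algebras $\B$ on $\cH$ and $\A$ on $\K$, an isometry $V:\cH\to\K$, and a unit vector $\Om\in\cH$ such that $\Om$ is cyclic and separating for $\B$ and $V\Om$ is cyclic and separating for $\A$. Unit vectors are called states, and primes refer to commutants. The remaining notation is recalled in Section \ref{s:prelim}.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{CK}}]\label{t:main}
For a standard code, the following are equivalent.
\begin{enumerate}
\item[(1)] (Recovery) $\B$ is correctable for the channel $V^*(\cdot)V$ on $\A$, and $\B'$ is correctable for the channel $V^*(\cdot)V$ on $\A'$.
\item[(2)] (Cocycles) For every state $\psi\in\cH$ and every $t\in\R$,
\begin{align*}
V[D\om_\Om:D\om_\psi]_t&=[D\om_{V\Om}:D\om_{V\psi}]_tV,\\
V[D\om'_\Om:D\om'_\psi]_t&=[D\om'_{V\Om}:D\om'_{V\psi}]_tV.
\end{align*}
\item[(3)] (Relative entropy) For all states $\psi,\vphi\in\cH$, as elements of $[0,\infty]$,
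$$S_\A(\om_{V\psi},\om_{V\vphi})=S_\B(\om_\psi,\om_\vphi),\qquad
S_{\A'}(\om'_{V\psi},\om'_{V\vphi})=S_{\B'}(\om'_\psi,\om'_\vphi).$$
\end{enumerate}
\end{thm}

Condition (3) needs a comment. As printed in \cite{CK}, it has the reference vector $\Om$ in three places and an unquantified $\vphi$ in the fourth. The proof there derives from (2) the condition
\begin{itemize}
\item[$(3_\Om)$] \emph{the two equalities in (3) hold for $\vphi=\Om$ and all states $\psi$,}
\end{itemize}
and returns to (1) by quoting \cite{KK}, where both states vary. These two readings differ, and \emph{$(3_\Om)$ does not imply (1) in general}. Indeed, take
$$\cH=\K=\C^2\otimes\C^2,\quad V=1,\quad \B=M_2\otimes1,\quad \A=1\otimes M_2,$$
with $\Om$ maximally entangled. The two marginals of a state $\psi$ have the same entropy $h$, so all four relative entropies in $(3_\Om)$ equal $\log 2-h$. But $V^*\A V$ does not contain $\B$, so $\B$ is not correctable.

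Theorem \ref{t:main} gives $(1)\Leftrightarrow(2)\Rightarrow(3_\Om)$ for every standard code. Our second result supplies the remaining implication for every pair $(\B,\Om)$ for which it is true.

\begin{thm}\label{t:fixed}
Let $\Om$ be a cyclic and separating state for $\B$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every central summand of $\B$ on which $\om_\Om$ is a trace is abelian.
\item[(b)] Every standard code with bulk data $(\B,\Om)$ that satisfies $(3_\Om)$ also satisfies (1).
\end{enumerate}
\end{thm}

Condition (a) holds whenever $\B$ is properly infinite, in particular of type $\mathrm{III}$. It also holds for every non-tracial faithful state on a factor. The applications in \cite{CK} start from (1), so the counterexample does not affect them.

We now compare our proof with earlier ones. In \cite{CK}, condition (2) is obtained from Petz's sufficiency theorem, Takesaki's theorem on conditional expectations and the KMS characterization of cocycles, followed by a separate reduction for non-faithful states. The entropies are then compared by analytic continuation, and the converse is quoted from \cite{KK}. One can shorten this route with other known results, but these are substantial theorems too. Faulkner's proof of the entropy equality \cite[Theorem 2]{Faulkner} uses monotonicity of relative entropy. The cocycle identity for faithful states follows from the invariance of cocycles under conditional expectations \cite[Corollary IX.4.22]{T2}. A passage from (2) to (1) can be extracted from \cite[\S3.3]{CK}, where Connes' converse cocycle theorem is used to show that the cocycles generate $\B$.

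Our proof of Theorem \ref{t:main} needs none of these results. It consists of two observations.
\begin{itemize}
\item Under (1), both $V$ and $V^*$ intertwine the relative Tomita operators of \emph{any} two states. The spectral theorem then gives (2) and (3) together.
\item Cocycles and relative entropies both detect whether two states agree on an algebra. Hence either (2) or (3) makes the unitaries of $\B'$ invisible to $\A$, and those of $\B$ invisible to $\A'$. This is equivalent to (1).
\end{itemize}
Both observations build on earlier work. The comparison of Tomita operators is due to Kang and Kolchmeyer \cite{KK} when one of the two vectors is cyclic and separating. Testing with unitaries of the commutant is the argument of \cite{DHW}, also used in \cite{KK,Faulkner}. What we add is that the first argument takes only a few lines even with arbitrary supports, and that both arguments apply directly to cocycles. We have not found Theorem \ref{t:fixed} in the literature.

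Section \ref{s:prelim} contains the definitions and two known lemmas, with proofs. Theorem \ref{t:main} is proved in Section \ref{s:exact} and Theorem \ref{t:fixed} in Section \ref{s:fixed}. Section \ref{s:outlook} lists two questions.

\section{Preliminaries}\label{s:prelim}

This section collects what the proof of Theorem \ref{t:main} needs from modular theory and from error correction. Inner products are linear in the second variable. We use repeatedly that a von Neumann algebra is spanned by its unitaries.

\subsection{Relative modular operators}

Let $\M$ be a von Neumann algebra on $\cH$. A state $\psi\in\cH$ defines the functional $\la\psi,(\cdot)\psi\ra$, written $\om_\psi$ on $\M$ and $\om'_\psi$ on $\M'$. Their supports $s(\psi)\in\M$ and $s'(\psi)\in\M'$ are the projections onto $\overline{\M'\psi}$ and $\overline{\M\psi}$. For the following definitions and their basic properties, see \cite{Araki} and \cite[\S4, \S5]{OP}.

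For states $\vphi$ and $\psi$, the \emph{relative Tomita operator} $T_{\vphi,\psi}$ is the closure of the antilinear map
\begin{equation}\label{e:T}
x\psi+\eta\ \mapsto\ s(\psi)x^*\vphi,\qquad x\in\M,\quad\eta\perp\M\psi.
\end{equation}
The \emph{relative modular operator} $\Delta_{\vphi,\psi}=T_{\vphi,\psi}^*T_{\vphi,\psi}$ has support $s(\vphi)s'(\psi)$. It is the spatial derivative $\Delta(\om_\vphi/\om'_\psi)$ used in \cite{CK}. Its imaginary powers are taken to be zero on its kernel.

If $\mu$ is the spectral measure of $\Delta_{\vphi,\psi}$ in the vector $\psi$, the \emph{relative entropy} is
\begin{equation}\label{e:S}
S_\M(\om_\psi,\om_\vphi)=-\int_{[0,\infty)}\log\lambda\,d\mu(\lambda).
\end{equation}
When $s(\vphi)\psi\neq\psi$, the measure $\mu$ has an atom at $0$, so this gives the usual value $+\infty$. If $\Om$ is cyclic and separating, the \emph{Connes cocycle} is
\begin{equation}\label{e:cocycle}
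[D\om_\Om:D\om_\psi]_t=\Delta_{\Om,\Om}^{it}\Delta_{\psi,\Om}^{-it},\qquad t\in\R.
\end{equation}
We use two textbook facts: the operators \eqref{e:cocycle} belong to $\M$, and $S_\M(\om_\psi,\om_\vphi)=0$ if and only if $\om_\psi=\om_\vphi$. Cocycles detect equality of states in the same way.

\begin{lem}\label{l:detect}
Let $\Om$ be cyclic and separating for $\M$, and let $\psi,\vphi$ be states. Then $\om_\psi=\om_\vphi$ if and only if $[D\om_\Om:D\om_\psi]_t\Om=[D\om_\Om:D\om_\vphi]_t\Om$ for all $t\in\R$.
\end{lem}

\begin{proof}
Since $\Om$ is separating and $\Delta_{\Om,\Om}^{it}$ is unitary, the second condition says that $\Delta_{\psi,\Om}^{-it}=\Delta_{\vphi,\Om}^{-it}$ for all $t$. This is equivalent to $\Delta_{\psi,\Om}=\Delta_{\vphi,\Om}$: the case $t=0$ identifies the supports, and Stone's theorem applies on the common support. Finally, $\M\Om$ is a core for $\Delta_{\psi,\Om}^{1/2}$ and $\norm{\Delta_{\psi,\Om}^{1/2}x\Om}^2=\om_\psi(xx^*)$, so $\Delta_{\psi,\Om}$ and $\om_\psi$ determine each other.
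\end{proof}

\subsection{Correctable algebras}

A \emph{channel} is a normal unital completely positive map. In a standard code, $\B$ is \emph{correctable} for $V^*(\cdot)V$ on $\A$ if some channel $R:\B\to\A$ satisfies $V^*R(b)V=b$ for all $b\in\B$. Replacing $(\A,\B)$ by $(\A',\B')$ gives another standard code, so every statement below has a commutant version.

The next lemma is a form of Arveson's commutant lifting theorem \cite[Theorem 1.3.1]{Arveson}; see also \cite[Theorem 4.7]{CKLT} and \cite[Theorem 1]{Faulkner}. As in \cite{KK}, we construct the recovery map on unitaries.

\begin{lem}\label{l:lift}
For a standard code, the following are equivalent.
\begin{enumerate}
\item[(i)] $\B$ is correctable for $V^*(\cdot)V$ on $\A$.
\item[(ii)] There is a $*$-preserving linear map $R:\B\to\A$ with $R(b)V=Vb$ for all $b\in\B$.
\item[(iii)] $V^*\A'V\subseteq\B'$.
\end{enumerate}
\end{lem}

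\begin{proof}
(i)$\Rightarrow$(ii): A recovery channel $R$ is $*$-preserving and contractive. For a unitary $u\in\B$ and $\xi\in\cH$, the identity $V^*R(u)V=u$ gives
$$\norm{R(u)V\xi-Vu\xi}^2=\norm{R(u)V\xi}^2-\norm{\xi}^2\leq0.$$

(ii)$\Rightarrow$(iii): Taking adjoints gives $V^*R(b)=bV^*$. Hence, for $a'\in\A'$,
$$V^*a'Vb=V^*a'R(b)V=V^*R(b)a'V=bV^*a'V.$$

(iii)$\Rightarrow$(i): Let $u\in\B$ be unitary. The vectors $a'V\xi$, with $a'\in\A'$ and $\xi\in\cH$, are total in $\K$. The assignment $a'V\xi\mapsto a'Vu\xi$ preserves their inner products, because $u$ commutes with $V^*\A'V$. It therefore extends to a unitary $U\in\A''=\A$ with $UV=Vu$.

By linearity, every $b\in\B$ has some $R(b)\in\A$ with $R(b)V=Vb$. This element is unique, since $V\Om$ is separating. Uniqueness makes $R$ a unital homomorphism, and $R$ preserves adjoints because it preserves unitaries. It is normal because $R(b)a'V\xi=a'Vb\xi$ depends weakly continuously on $b$. Thus $R$ is a channel with $V^*R(b)V=b$.
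\end{proof}

\section{Operator recovery through relative Tomita operators}

We first prove the main equivalence (\S\ref{s:exact}), and then determine when a single reference state is enough (\S\ref{s:fixed}).

\subsection{Exact recovery}\label{s:exact}

By Lemma \ref{l:lift} and its commutant version, condition (1) is equivalent to
\begin{equation}\label{e:P}
V^*\A V\subseteq\B\qquad\text{and}\qquad V^*\A'V\subseteq\B'.
\end{equation}

\begin{prop}\label{p:intertwine}
Suppose that a standard code satisfies (1). Then for all states $\vphi,\psi\in\cH$ and every bounded Borel function $f$ on $[0,\infty)$,
$$Vf(\Delta_{\vphi,\psi})=f(\Delta_{V\vphi,V\psi})V,$$
where the two modular operators are those of $\B$ and $\A$, respectively.
\end{prop}

\begin{proof}
Let $R$ be as in Lemma \ref{l:lift}(ii). Then $V$ maps $\B\psi$ into $\A V\psi$, and by \eqref{e:P}, $V^*$ maps $\A V\psi$ into $\B\psi$. Consequently $V$ and $V^*$ also map the orthogonal complements of these two spaces into each other. The same holds for $\B'\psi$ and $\A'V\psi$, which gives $Vs(\psi)=s(V\psi)V$.

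Write $T=T_{\vphi,\psi}$ and $\widetilde T=T_{V\vphi,V\psi}$. For $b\in\B$, $a\in\A$, $\eta\perp\B\psi$ and $\zeta\perp\A V\psi$, definition \eqref{e:T} now gives
\begin{align*}
\widetilde TV(b\psi+\eta)&=s(V\psi)R(b)^*V\vphi=Vs(\psi)b^*\vphi=VT(b\psi+\eta),\\
TV^*(aV\psi+\zeta)&=s(\psi)V^*a^*V\vphi=V^*s(V\psi)a^*V\vphi=V^*\widetilde T(aV\psi+\zeta).
\end{align*}
Passing to closures, $VT\subseteq\widetilde TV$ and $V^*\widetilde T\subseteq TV^*$. Taking adjoints in the second inclusion gives $VT^*\subseteq\widetilde T^*V$, and therefore
$$VT^*T\subseteq\widetilde T^*VT\subseteq\widetilde T^*\widetilde TV.$$
Thus $V(1+\Delta_{\vphi,\psi})^{-1}=(1+\Delta_{V\vphi,V\psi})^{-1}V$, and the claim follows from the spectral theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the symmetry between the algebras and their commutants, it is enough to prove the unprimed half of each conclusion.

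$\bm{(1)\Rightarrow(2)}$: Apply Proposition \ref{p:intertwine} to each of the two factors in \eqref{e:cocycle}.

$\bm{(1)\Rightarrow(3)}$: By Proposition \ref{p:intertwine} for indicator functions, the spectral measure of $\Delta_{\vphi,\psi}$ in $\psi$ equals that of $\Delta_{V\vphi,V\psi}$ in $V\psi$. Hence the integrals \eqref{e:S} agree, whether finite or not.

$\bm{(2)\Rightarrow(1)}$ and $\bm{(3)\Rightarrow(1)}$: Let $\psi$ be a state, let $u'\in\B'$ be unitary, and put $\vphi=u'\psi$. Then $\om_\vphi=\om_\psi$ on $\B$. If (2) holds, Lemma \ref{l:detect} gives
\begin{align*}
[D\om_{V\Om}:D\om_{V\vphi}]_tV\Om&=V[D\om_\Om:D\om_\vphi]_t\Om\\
&=V[D\om_\Om:D\om_\psi]_t\Om=[D\om_{V\Om}:D\om_{V\psi}]_tV\Om
\end{align*}
for all $t$, so $\om_{V\vphi}=\om_{V\psi}$ on $\A$ by the same lemma. If (3) holds, then $S_\A(\om_{V\psi},\om_{V\vphi})=0$, with the same conclusion. In either case,
\begin{equation}\label{e:invisible}
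\big\la\psi,\big(u'^*(V^*aV)u'-V^*aV\big)\psi\big\ra=0,\qquad a\in\A.
\end{equation}
Since $\psi$ is arbitrary, $V^*aV$ commutes with every unitary of $\B'$, and so lies in $\B$. This is the first inclusion in \eqref{e:P}.
\end{proof}

\begin{rem}
To obtain (1), it suffices to assume (2) or (3) for cyclic and separating states only. Indeed, for $b\in\B$ and real $\lambda>\norm{b}$, the vector $\psi=(\lambda+b)\Om$ is cyclic and separating, and so is $u'\psi$. The left side of \eqref{e:invisible} is then a polynomial in $\lambda$ that vanishes for large $\lambda$, hence also at $\lambda=0$. So \eqref{e:invisible} holds on the dense subspace $\B\Om$. In particular, the entropy condition of \cite{KK} is also equivalent to (1).
\end{rem}

\subsection{Recovery from a single reference state}\label{s:fixed}

Under $(3_\Om)$, the argument above gives \eqref{e:invisible} only for $\psi=\Om$. This still produces a map $R:\B\to\A$, but at first only a Jordan homomorphism. In the two-qubit example it is a transpose. Jordan structures arise similarly in the theory of sufficiency for positive maps \cite{vLW}. We will show that $R$ can fail to be multiplicative only where the modular flow is trivial.

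We use the following facts of Tomita--Takesaki theory for $T=T_{\Om,\Om}=J\Delta^{1/2}$ on $\B$; see \cite[\S2.5]{BR} and \cite[Chapters VI and VIII]{T2}.
\begin{itemize}
\item $T$ is the adjoint of the map $b'\Om\mapsto b'^*\Om$, $b'\in\B'$.
\item The map $b\mapsto Jb^*J$ is an anti-isomorphism of $\B$ onto $\B'$ carrying $\om_\Om$ to $\om'_\Om$.
\item The maps $\sigma_t=\Delta^{it}(\cdot)\Delta^{-it}$ are automorphisms of $\B$. Their common fixed points are the $x\in\B$ with $\om_\Om(xy)=\om_\Om(yx)$ for all $y\in\B$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
$\bm{(a)\Rightarrow(b)}$: By the second fact, (a) also holds for $\B'$. So it is enough to verify condition (ii) of Lemma \ref{l:lift} for $\B$.

\emph{Step 1: a Jordan homomorphism.} For a unitary $u\in\B$ we have $\om'_{u\Om}=\om'_\Om$, so $(3_\Om)$ gives $\om'_{Vu\Om}=\om'_{V\Om}$ on $\A'$. Hence $a'V\Om\mapsto a'Vu\Om$ extends to an isometry in $\A$. Since $V\Om$ is separating, there is a unique linear map $R:\B\to\A$ with
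$$R(b)V\Om=Vb\Om,\qquad b\in\B.$$
It is unital and sends unitaries to isometries, so it is bounded. Such maps are Jordan homomorphisms (cf.\ Russo and Dye \cite{RD}): for $h=h^*$, expanding $R(e^{ith})^*R(e^{ith})=1$ to second order in $t$ gives $R(h)^*=R(h)$ and $R(h)^2=R(h^2)$. Therefore the bilinear map
$$\Theta(b,c)=R(b)R(c)-R(bc)$$
is antisymmetric, and $\Theta(b,c)^*=\Theta(c^*,b^*)$. In the same way we obtain a $*$-preserving linear map $R':\B'\to\A'$ with $R'(b')V\Om=Vb'\Om$. Since
\begin{equation}\label{e:defect}
\Theta(b,c)V\Om=(R(b)V-Vb)c\Om,
\end{equation}
our goal is to show that $\Theta=0$.

Note that $\Theta$ vanishes on every abelian central summand of $\B$. Indeed, if $p$ and $q$ are orthogonal projections, then $R(p)$, $R(q)$ and their sum are projections, so $\Theta(p,q)=0=\Theta(p,p)$. Any two elements of an abelian summand are approximated in norm by linear combinations of one finite family of orthogonal projections.

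\emph{Step 2: the defect is fixed by $\Delta$.} Let $\cL\subseteq\cH$ be the closed span of the vectors $V^*\Theta(b,c)V\Om$. We claim that $\Delta\xi=\xi$ for $\xi\in\cL$. Since $\om_{V\Om}(R(b)R(c))=\om_\Om(bc)$, the trilinear form
$$F(x,b,c)=\om_{V\Om}\big(R(x)R(b)R(c)\big)-\om_\Om(xbc)$$
equals both $\om_{V\Om}(R(x)\Theta(b,c))$ and $\om_{V\Om}(\Theta(x,b)R(c))$. It is therefore alternating, and in particular $F(x,b,c)=F(b,c,x)$.

Put $\theta=\Theta(b,c)$, $\xi=V^*\theta V\Om$ and $\eta=V^*\theta^*V\Om$. For $x\in\B$,
$$\la x^*\Om,\xi\ra=\om_{V\Om}(R(x)\theta)=\om_{V\Om}(\theta R(x))=\la\eta,x\Om\ra,$$
so $T^*\xi=\eta$. The same equalities hold for $x\in\B'$ with $R'$ in place of $R$, because $R'(x)$ commutes with $\theta$. Hence also $T\xi=\eta$. Replacing $\theta$ by $\theta^*=\Theta(c^*,b^*)$ gives $T^*\eta=\xi$. Thus $\Delta\xi=T^*T\xi=\xi$.

\emph{Step 3: if $m\in\B$ and $m\Om\perp\cL$, then $\Theta(m,\cdot)=0$ and $m\cL\subseteq\cL$.} The hypothesis says that $F(m^*,\cdot,\cdot)=0$. For a unitary $u\in\B$, the vectors $R(u)Vm\Om$ and $Vum\Om$ both have norm $\norm{m\Om}$, and their inner product is
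$$\om_\Om(m^*m)+F(m^*,u^*,um)=\norm{m\Om}^2.$$
They are therefore equal, and $\Theta(u,m)=0$ by \eqref{e:defect}. Hence $\Theta(m,\cdot)=0$ by linearity and antisymmetry, and $\Theta(m^*,\cdot)=0$ by taking adjoints. By \eqref{e:defect}, the latter gives $mV^*=V^*R(m)$. It follows that
$$mV^*\Theta(b,c)V\Om=V^*R(m)\Theta(b,c)V\Om=V^*\Theta(mb,c)V\Om\in\cL.$$

\emph{Step 4: conclusion.} Let $m=\sigma_t(x)-x$, with $x\in\B$ and $t\in\R$. If $\Delta\xi=\xi$, then $m\xi=(\Delta^{it}-1)x\xi$, which is orthogonal to $\cL$ by Step 2. Taking $\xi=\Om$ and using Step 3, we get $m\cL\subseteq\cL$. Taking $\xi\in\cL$, we get $m\cL\perp\cL$. So $m\cL=0$, that is,
$$\cL\subseteq\{\xi\in\cH\mid\sigma_t(x)\xi=x\xi\ \text{ for all }x\in\B,\ t\in\R\}.$$
The closed subspace on the right is invariant under $\B'$. It is also invariant under $\B$, since its vectors satisfy $\sigma_t(x)b\xi=\sigma_t(xb)\xi=xb\xi$. It therefore equals $z\cH$ for a central projection $z$.

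The modular group fixes $z$, so $\sigma_t(xz)=\sigma_t(x)z=xz$ for all $x\in\B$. Hence $\om_\Om$ is a trace on $z\B$, and $z\B$ is abelian by (a). Every $m\in(1-z)\B$ satisfies $m\Om\perp\cL$, so Steps 3 and 1 give
$$\Theta(b,c)=\Theta(zb,zc)=0,\qquad b,c\in\B.$$

$\bm{(b)\Rightarrow(a)}$: Suppose that $\om_\Om$ restricts to a trace $\tau$ on a non-abelian central summand $z\B$. Take
$$\K=\cH,\qquad V=1,\qquad\A=z\B'\oplus(1-z)\B.$$
This is a standard code, with $\A'=z\B\oplus(1-z)\B'$. It violates \eqref{e:P}, since $z\B\not\subseteq\B'$.

To check $(3_\Om)$, note that the integral \eqref{e:S} splits into contributions from $z\cH$ and $(1-z)\cH$. The latter is the same for $\A$ as for $\B$, and for $\A'$ as for $\B'$. Identify $z\cH$ with $L^2(z\B,\tau)$, so that $z\Om$ is the unit and $z\B$, $z\B'$ act by left and right multiplication. The vector $\xi=z\psi$ has densities $\xi\xi^*$ and $\xi^*\xi$ for these two actions. The contributions of $z\B$ and $z\B'$ are thus $\tau(g(\xi\xi^*))$ and $\tau(g(\xi^*\xi))$, where $g(\lambda)=\lambda\log\lambda$ and $g(0)=0$. They are equal by the polar decomposition of $\xi$. So $(3_\Om)$ holds while (1) fails.
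\end{proof}

\section{Outlook}\label{s:outlook}

We close with two questions about approximate codes.
\begin{itemize}
\item In \cite{CK}, approximate intertwining of cocycles is obtained by applying the exact theorem to an ultraproduct, which gives no rate of convergence. Does a quantitative form of Proposition \ref{p:intertwine} give useful rates?
\item Is Theorem \ref{t:fixed} stable under small errors in $(3_\Om)$? The two-qubit example suggests that any bound must depend on how far $\om_\Om$ is from being a trace.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ADH} A.~Almheiri, X.~Dong and D.~Harlow, \emph{Bulk locality and quantum error correction in AdS/CFT}, JHEP \textbf{04} (2015), 163.

\bibitem{Araki} H.~Araki, \emph{Relative entropy for states of von Neumann algebras II}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 173--192.

\bibitem{Arveson} W.~B.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

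\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{CK} J.~Crann and M.~J.~Kang, \emph{Algebraic approach to spacetime bulk reconstruction}, arXiv:2412.00298.

\bibitem{CKLT} J.~Crann, D.~W.~Kribs, R.~H.~Levene and I.~G.~Todorov, \emph{Private algebras in quantum information and infinite-dimensional complementarity}, J. Math. Phys. \textbf{57} (2016), 015208.

\bibitem{DHW} X.~Dong, D.~Harlow and A.~C.~Wall, \emph{Reconstruction of bulk operators within the entanglement wedge in gauge-gravity duality}, Phys. Rev. Lett. \textbf{117} (2016), 021601.

\bibitem{Faulkner} T.~Faulkner, \emph{The holographic map as a conditional expectation}, arXiv:2008.04810.

\bibitem{Harlow} D.~Harlow, \emph{The Ryu--Takayanagi formula from quantum error correction}, Comm. Math. Phys. \textbf{354} (2017), 865--912.

\bibitem{JLMS} D.~L.~Jafferis, A.~Lewkowycz, J.~Maldacena and S.~J.~Suh, \emph{Relative entropy equals bulk relative entropy}, JHEP \textbf{06} (2016), 004.

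\bibitem{KK} M.~J.~Kang and D.~K.~Kolchmeyer, \emph{Holographic relative entropy in infinite-dimensional Hilbert spaces}, arXiv:1811.05482.

\bibitem{vLW} L.~van Luijk and H.~Wilming, \emph{Sufficiency and Petz recovery for positive maps}, arXiv:2604.08380.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{RD} B.~Russo and H.~A.~Dye, \emph{A note on unitary operators in $C^*$-algebras}, Duke Math. J. \textbf{33} (1966), 413--416.

\bibitem{T2} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\end{thebibliography}

\end{document}
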